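# Sharp thresholds for the nonlinear stabilization of linearly unstable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(x)=Lx+N(x)$, where $L$ has spectral radius greater than one and $\|N(x)\|\le\alpha(\|x\|)\|x\|$. Rodrigues and Solà-Morales showed that the origin can be exponentially stable when $\alpha$ is a negative power of $|\log s|$. We determine exactly which moduli $\alpha$ allow stability, and exactly which allow exponential stability, for general, normal and self-adjoint $L$. It follows that Henry's Hölder condition for instability cannot be weakened, and that a conjecture of Gallay, Texier and Zumbrun is false. We also answer a question of Rodrigues and Solà-Morales on differential equations.

## 1. Introduction

A *modulus* is a nondecreasing function $\alpha:(0,\infty)\to(0,1]$ with $\alpha(0+)=0$. No other regularity is assumed. Let $L$ be a bounded operator on a Banach space, with spectral radius $r(L)=\lim\|L^n\|^{1/n}$. An *$\alpha$-perturbation* of $L$ is a continuous map $T$, defined near $0$, such that $T(0)=0$ and
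$$\|T(x)-Lx\|\le\alpha(\|x\|)\,\|x\|.$$
Such a map is Fréchet differentiable at $0$, with derivative $L$.

We call $T$ *stable* if $0$ is Lyapunov stable. We call it *exponentially stable* if there are $C,\delta>0$ and $\lambda<1$ with $\|T^nx\|\le C\lambda^n$ for $\|x\|\le\delta$ and $n\ge0$. Taking a weighted geometric mean with the bound $\|T^nx\|\le(\|L\|+1)^n\|x\|$ shows that this is equivalent to the definition in [RS1], and that it implies stability.

### Previously known results

Suppose $r(L)>1$.

* If $\alpha(s)=O(s^p)$ for some $p>0$, then $T$ is unstable. This is due to Rutman and Daleckii [DK, Theorem VII.2.3] and Henry [He, Theorem 5.1.5].
* Gallay, Texier and Zumbrun [GTZ] proved exponential instability when $L$ is normal and $\int_0^1\alpha(s)\,ds/s<\infty$. Their Problem 1.4(a),(b) asks for sharp conditions on the remainder for instability and for exponential instability. They conjectured that, for normal $L$, their integral condition is sharp for exponential instability.
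* Rodrigues and Solà-Morales [RS1] constructed exponentially stable $C^1$ maps of $\ell^2$ with $\alpha(s)=O(|\log s|^{-p})$, for any prescribed $p>0$. Their $L$ is Kakutani's weighted shift, which is not normal. Their estimate is $\|T^nx\|\le\lambda^n\|x\|^{1/8}$ near $0$, for one $\lambda<1$.
* Garab, Pituk and Pötzsche [GPP] showed that an estimate $\|T^nx\|\le C\lambda^n\|x\|$ with $\lambda<1$ is impossible.
* In [RS2], Rodrigues and Solà-Morales constructed an asymptotically stable $C^1$ differential equation with exponentially unstable linearization. They asked whether such an example can be exponentially stable.

Earlier, Slyusarchuk [Sl] stabilized an unstable linear differential equation by nonautonomous perturbations with $\|F(t,x)\|\le q\|x\|$ and $q$ arbitrarily small. He wrote further notes in Russian on instability by first approximation, whose texts I have not been able to consult.

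### New results

Consider the following conditions on a modulus.

**(A)** There is no $p>0$ with $\alpha(s)=O(s^p)$ as $s\to0$.

**(B)** $\displaystyle\int_0^{1/e}\frac{\log(1/\alpha(s))}{s\,(\log s)^2}\,ds<\infty$.

**(C)** $\displaystyle\int_0^1\frac{\alpha(s)^2}{s}\,ds=\infty$.

**(D)** $\displaystyle\liminf_{s\to0}\ \alpha(s)\,|\log s|^{1/2}>0$.

**Theorem 1.** *Fix $\rho>1$ and a modulus $\alpha$. Each entry of the table is necessary and sufficient for the existence of an operator $L$ in the given class, with $r(L)=\rho$, that has an $\alpha$-perturbation with the given property.*

| Class of $L$ | Stable | Exponentially stable |
|---|---|---|
| Bounded, on a Banach space | (A) | (B) |
| Normal, on a Hilbert space | (C) | (D) |
| Self-adjoint, on a Hilbert space | (C) | (D) |

*All the examples can be taken globally asymptotically stable on real $\ell^2$.*

*Moreover, suppose that $L$ is normal with $r(L)=\rho$, that (C) fails, and that $1<\lambda<\rho$. Then for every $\alpha$-perturbation of $L$ there is $\delta>0$ such that arbitrarily small $x_0\neq0$ have orbits satisfying $\|x_{n+1}\|\ge\lambda\|x_n\|$ until they leave the ball of radius $\delta$.*

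**Theorem 2.** *In the first two rows of the table, the examples $T:\ell^2\to\ell^2$ can be chosen $C^1$ everywhere and $C^\infty$ away from $0$, with $\rho$ an eigenvalue of $L$, and with*
$$\|DT(x)-L\|\le\alpha(\|x\|),\qquad \sup_{x\in\ell^2}\|T^nx\|\to0 .$$
*Under (B), the example in the first row can be chosen so that, for every $\lambda\in(0,1)$ and every $\gamma\in[0,1)$,*
$$\|T^nx\|\le C_{\lambda,\gamma}\,\lambda^n\|x\|^\gamma\qquad(x\in\ell^2,\ n\ge n_0),\tag{1}$$
*where $n_0$ depends only on $T$. For $\|x\|\le1$ the estimate holds for all $n\ge0$.*

**Theorem 3.** *Let $\rho>1$.*

1. *Under (B), there is a globally Lipschitz $C^1$ vector field $F$ on $\ell^2$ with $F(0)=0$ and $\|DF(x)-DF(0)\|\le\alpha(\|x\|)$ such that $DF(0)$ has the eigenvalue $\rho-1>0$, while for some $C,\gamma>0$ the solutions of $x'=F(x)$ satisfy*
$$\|x(u)\|\le Ce^{-u/8}\|x(0)\|^\gamma\qquad(u\ge0,\ \|x(0)\|\le1).$$
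2. *There is a $C^1$ map of $\ell^2$ fixing $0$ and satisfying (1) whose derivative $L$ at $0$ is self-adjoint, with $r(L)=\rho$ and $\|DT(x)-L\|=O(1/\log\log(1/\|x\|))$ as $x\to0$.*

The necessity of (A) is Henry's theorem. To my knowledge, the other assertions are new. They have the following consequences.

* Theorem 1 solves Problem 1.4(a),(b) of [GTZ] for each of the three classes. In particular, every modulus not covered by Henry's theorem admits a $C^1$ counterexample.
* The modulus $\alpha(s)=\exp\bigl(-|\log s|/(\log|\log s|)^\beta\bigr)$, with $\beta>0$ and $s$ small, always allows asymptotic stability. It allows exponential stability exactly when $\beta>1$. It is far smaller than the moduli in [RS1].
* Estimate (1) replaces the exponent $1/8$ of [RS1] by every exponent below $1$, and one rate by every rate. The exponent $1$ is excluded by [GPP].
* For normal $L$ and $\alpha(s)=|\log s|^{-p}$, instability is forced exactly when $p>1/2$, and it is then exponential. The range $1/2<p\le1$ disproves the conjecture of [GTZ].

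The sharp examples in the self-adjoint row are continuous and Fréchet differentiable at $0$, which is the setting of [GTZ]. I do not know whether they can be made $C^1$ at the same thresholds. Theorem 3(2) gives a $C^1$ example with a larger modulus.

### Notation

Put $a(t)=\alpha(e^{-t})$ and $b(t)=\log(1/a(t))$. Then $a$ is nonincreasing, and $b\ge0$ is nondecreasing. Conditions (A)–(D) become, respectively,
$$\liminf_{t\to\infty}\frac{b(t)}t=0,\qquad\int_1^\infty\frac{b(t)}{t^2}\,dt<\infty,\qquad\int_0^\infty a(t)^2dt=\infty,\qquad\liminf_{t\to\infty}t\,a(t)^2>0 .$$
Orbits are written $x_n=T^nx_0$.

## 2. Necessity

### 2.1. Exponential stability implies (B)

Let $r(L)=\rho>1$, and define
$$\rho_n=\min_{1\le j\le n}\|L^j\|^{1/j},\qquad K_n=\sup_{j\ge0}\log\frac{\|L^j\|}{\rho_n^{\,j}},\qquad \Delta_n=\log\frac{\rho_n}{\rho_{n+1}} .$$
The sequence $\rho_n$ decreases to $\rho$, so $\sum\Delta_n<\infty$.

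Choose $j_0\le n$ with $\|L^{j_0}\|=\rho_n^{j_0}$. By submultiplicativity, the supremum defining $K_n$ is attained at some $j<j_0$. Hence $K_1=0$ and $K_n\le K_{n+1}\le K_n+n\Delta_n$. It follows that
$$\sum_n\frac{K_n}{n^2}\le\sum_j j\Delta_j\sum_{n>j}\frac1{n^2}\le\sum_j\Delta_j<\infty.\tag{2}$$
Also $K_n/n\le\sum_{m\ge n}K_m/m^2\to0$.

Suppose $\|T^nx\|\le Ce^{-3\nu n}$ for all small $x$, where $\nu>0$. We claim that
$$8n\,e^{2K_n}a(\nu n)>1\quad\text{for all large }n.\tag{3}$$
Suppose this fails for a large $n$. Put $s=e^{-2\nu n}\rho_n^{-n}$. Since $\|L^n\|\ge\rho_n^n$, we can choose $x_0$ with $\|x_0\|=s$ and $\|L^nx_0\|\ge\frac12\rho_n^ns$. We show by induction that
$$\|x_j-L^jx_0\|\le\tfrac14\rho_n^{\,j}s\qquad(0\le j\le n).$$
If this holds for all indices $i<j$, then for those indices
$$\|x_i\|\le2e^{K_n}\rho_n^{\,i}s\le2e^{K_n-2\nu n}\le e^{-\nu n}.$$
Therefore
$$\|x_j-L^jx_0\|\le\sum_{i<j}\|L^{j-1-i}\|\,a(\nu n)\|x_i\|\le2n\,e^{2K_n}a(\nu n)\rho_n^{\,j}s\le\tfrac14\rho_n^{\,j}s,$$
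which completes the induction.

Thus $\|x_n\|\ge\frac14e^{-2\nu n}$. For large $n$ this contradicts the assumed decay, so (3) holds. It gives $b(\nu n)\le2K_n+\log(8n)$ for large $n$. By (2) and the monotonicity of $b$, condition (B) follows. ∎

### 2.2. Normal operators

The next lemma is a discrete form of the logarithmic convexity method of Agmon and Nirenberg [AN].

**Lemma 4.** *Let $L$ be normal, with $1<\lambda<\rho=\|L\|$. There are a unit vector $\xi$ and a number $\kappa_0>0$ with the following property. If an orbit of an $\alpha$-perturbation of $L$ starts at a positive multiple of $\xi$ and satisfies $\sum_{j<n}\alpha(\|x_j\|)^2\le\kappa_0$, then $\|x_{j+1}\|\ge\lambda\|x_j\|$ for all $j<n$.*

*Proof.* Let $P=L^*L$ and $q(x)=\langle Px,x\rangle/\|x\|^2$. Take a unit vector $x$, and let $x'=Lx+f$ with $\|f\|\le\varepsilon$. Write $q=q(x)$ and $\omega=\|(P-q)x\|$.

Since $P$ commutes with $L$ and $\langle(P-q)x,x\rangle=0$,
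$$\langle(P-q)Lx,Lx\rangle=\langle(P-q)x,Px\rangle=\omega^2,\qquad\|(P-q)Lx\|\le\rho\omega .$$
Also $P-q\ge-\rho^2$. Hence
$$\langle(P-q)x',x'\rangle\ge\omega^2-2\rho\omega\varepsilon-\rho^2\varepsilon^2\ge-2\rho^2\varepsilon^2 .$$
By homogeneity, for any $x\ne0$,
$$\|x'-Lx\|\le\varepsilon\|x\|\ \text{ and }\ \|x'\|\ge\|x\|\quad\Longrightarrow\quad q(x')\ge q(x)-2\rho^2\varepsilon^2.\tag{4}$$

Choose $\lambda_1\in(\lambda,\rho)$ and a unit vector $\xi$ with $q(\xi)>\lambda_1^2$. Choose $\kappa_0>0$ with $2\rho^2\kappa_0\le q(\xi)-\lambda_1^2$ and $\sqrt{\kappa_0}\le\lambda_1-\lambda$.

If the conclusion holds at all steps before $j$, then (4) gives $q(x_j)\ge\lambda_1^2$. Hence $\|x_{j+1}\|\ge(\lambda_1-\sqrt{\kappa_0})\|x_j\|\ge\lambda\|x_j\|$. ∎

**If (C) fails, $T$ is exponentially unstable.** Since $\int_0^\infty a^2<\infty$, we can choose $\delta$ so small that $T$ is defined on the closed $\delta$-ball and $\sum_{i\ge0}\alpha(\delta\lambda^{-i})^2\le\kappa_0$.

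Start at any small positive multiple of $\xi$. Suppose that $\|x_n\|\le\delta$ and that $\|x_{j+1}\|\ge\lambda\|x_j\|$ for $j<n$. Then $\|x_j\|\le\delta\lambda^{j-n}$ for $j\le n$, so $\sum_{j\le n}\alpha(\|x_j\|)^2\le\kappa_0$. Lemma 4 gives $\|x_{n+1}\|\ge\lambda\|x_n\|$. By induction, this proves the last assertion of Theorem 1, and hence the necessity of (C).

**Exponential stability implies (D).** Suppose $\|T^mx\|\le Ce^{-\nu m}$ for small $x$. Fix $\lambda\in(1,\rho)$ and put
$$\gamma=\frac{\nu\log\lambda}{2\log(\rho+1)}.$$
Suppose $n\,a(\gamma n)^2\le\kappa_0$ for a large $n$, and start at $x_0=e^{-\gamma n}\lambda^{-n}\xi$.

If $\|x_j\|<e^{-\gamma n}$ for all $j<n$, then Lemma 4 gives $\|x_n\|\ge e^{-\gamma n}$. So in every case some $m\le n$ has $\|x_m\|\ge e^{-\gamma n}$. Each step multiplies the norm by at most $\rho+1$. Hence $(\rho+1)^m\ge\lambda^n$, that is, $\nu m\ge2\gamma n$.

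We obtain $e^{-\gamma n}\le Ce^{-2\gamma n}$, which is false for large $n$. Thus $n\,a(\gamma n)^2>\kappa_0$ for all large $n$, and (D) follows by monotonicity. ∎

## 3. A general construction

As in [RS1], we use maps of the form $x\mapsto\mathcal G(-\log\|x\|)x$ for which suitable products of the operators $\mathcal G(t)$ vanish. Here each length scale gets its own factor in an infinite tensor product. This lets us design the scales independently.

Fix $\rho>1$ and put $c=\log(3\rho)>1$. In Sections 3–5 we work with complex Hilbert spaces. At the end we regard them as real spaces with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, which changes neither norms nor adjoints.

**Definition.** A *brake* $(A,G,\tau,n)$ consists of

* a bounded operator $A$ on a separable Hilbert space $E$, $\dim E\ge2$, with $r(A)=1$ and with a unit fixed vector;
* a family $G(t)$, $t\in\mathbb R$, of bounded operators on $E$ that is $C^\infty$ in operator norm;
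* a real number $\tau$ and an integer $n\ge1$.

We require that $G$ be constant on $(-\infty,\tau]$ and that
$$G(t_1)G(t_2)\cdots G(t_n)=0\quad\text{whenever }t_i\le\tau+ci\text{ for all }i.\tag{5}$$
The *cost* of the brake is the function $d(t)=\|G(t)-A\|+\|G'(t)\|$. We also write $\sigma=\tau+cn+1$.

**Lemma 5.** *Let $(A_k,G_k,\tau_k,n_k)$ be a sequence of brakes with*
$$\tau_k\to\infty,\qquad\prod_k\|A_k\|\le2,\qquad\sum_kd_k(t)\le\frac{a(t)}{3\rho}\quad(t\in\mathbb R).\tag{6}$$
*Then there are an operator $L$ on $\ell^2$, with eigenvalue $\rho=r(L)$, and a $C^1$ $\alpha$-perturbation $T:\ell^2\to\ell^2$ of $L$, smooth away from $0$, such that*
$$\|DT(x)-L\|\le\alpha(\|x\|),\qquad\|Tx\|\le e^c\|x\|,$$
*and*
$$\|T^mx\|<e^{-\tau_k}\qquad(x\in\ell^2,\ m\ge n_k).\tag{7}$$
*In particular, $0$ is globally asymptotically stable. If all the $A_k$ are normal, or all are self-adjoint, then so is $L$.*

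*Proof.* Let $\xi_k\in E_k$ be a unit fixed vector of $A_k$. Embed $H_N=E_1\otimes\dots\otimes E_N$ in $H_{N+1}$ by $x\mapsto x\otimes\xi_{N+1}$, and let $H$ be the completion of the union. It is separable and infinite-dimensional, so we may identify it with $\ell^2$.

The operators $\rho A_1\otimes\dots\otimes A_N$ are compatible with these embeddings and have norm at most $2\rho$. They define an operator $L=\rho\bigotimes_kA_k$ on $H$, with eigenvector $\bigotimes_k\xi_k$ and eigenvalue $\rho$. For every $N$ we have $r(L)\le\rho\prod_{k>N}\|A_k\|$, so $r(L)=\rho$.

If the $A_k$ are normal, then $A_k^*\xi_k=\xi_k$, so each $H_N$ reduces $L$. Hence normality and self-adjointness pass to $L$.

For fixed $t$, both $\|A_k\|$ and $\|G_k(t)\|$ are at most $\|A_k\|(1+d_k(t))$. These bounds are at least $1$, and their product is at most $2e^{1/3}<3$. Define $\mathcal G_0=L$ and
$$\mathcal G_N(t)=\rho\,G_1(t)\otimes\dots\otimes G_N(t)\otimes A_{N+1}\otimes A_{N+2}\otimes\cdots .$$
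Then $\|\mathcal G_N(t)-\mathcal G_{N-1}(t)\|\le3\rho\|G_N(t)-A_N\|$. So $\mathcal G_N(t)$ converges in norm to an operator $\mathcal G(t)$ with $\|\mathcal G(t)\|\le3\rho=e^c$.

For each $N$, the operator $\mathcal G(t)$ is the tensor product of $\rho\,G_1(t)\otimes\dots\otimes G_N(t)$ with the analogous limit over the indices $k>N$. That second factor is constant for $t\le\inf_{k>N}\tau_k$. Since $\tau_k\to\infty$, the family $\mathcal G$ is smooth. The telescoping estimate above and the product rule give
$$\|\mathcal G(t)-L\|+\|\mathcal G'(t)\|\le3\rho\sum_kd_k(t)\le a(t).$$

Set $T(0)=0$ and $T(x)=\mathcal G(t)x$, where $t=-\log\|x\|$. This is an $\alpha$-perturbation of $L$, smooth away from $0$, and
$$DT(x)y=\mathcal G(t)y-\frac{\operatorname{Re}\langle x,y\rangle}{\|x\|^2}\,\mathcal G'(t)x .$$
Hence $\|DT(x)-L\|\le\alpha(\|x\|)$, and $T$ is $C^1$ at $0$ as well.

Since $x$ is arbitrary in (7), it suffices to treat $m=n=n_k$. Suppose $\|x_n\|\ge e^{-\tau_k}$. Then $t_i:=-\log\|x_{n-i}\|\le\tau_k+ci$ for $1\le i\le n$, and
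$$x_n=\mathcal G(t_1)\cdots\mathcal G(t_n)x_0 .$$
The $k$-th tensor factor of this product vanishes by (5). So $x_n=0$, a contradiction.

Finally, (7) and the bound $\|T^mx\|\le e^{cm}\|x\|$ give stability and global attraction. ∎

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$, and $|\chi'|\le2$. If $A$ is as in the definition and $Q^n=0$, then for any $\tau$ the family
$$G(t)=A+\chi(t-\tau-cn)(Q-A)\tag{8}$$
defines a brake. Its cost is at most $3\|Q-A\|$, and it is zero for $t\ge\sigma$.

## 4. Sufficiency of (A) and (B)

We use a cyclic version of Kakutani's device of deleting a small weight from a shift. For $n\ge2$ and $0<\varepsilon\le1$, define $A$ on $\mathbb C^n$ by
$$Ae_i=\varepsilon^{-1/(n-1)}e_{i+1}\quad(i<n),\qquad Ae_n=\varepsilon e_1 .$$
Then $A^n=I$, and $\sum_{j=0}^{n-1}A^je_1$ is a nonzero fixed vector. Let $Q$ agree with $A$ on the basis except that $Qe_n=0$. Then $Q^n=0$ and $\|Q-A\|=\varepsilon$.

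Given numbers $\sigma_k$ and integers $n_k\ge2$, use (8) with
$$\tau_k=\sigma_k-cn_k-1,\qquad\varepsilon_k=\frac{2^{-k}a(\sigma_k)}{9\rho}.$$
Since $a$ is nonincreasing, $d_k(t)\le2^{-k}a(t)/(3\rho)$ for all $t$. So the third condition in (6) holds. Moreover,
$$\log\|A_k\|=\frac{b(\sigma_k)+k\log2+\log(9\rho)}{n_k-1}.\tag{9}$$

**Assume (A).** Take $n_k=\lfloor\sigma_k/(2c)\rfloor$. Since $\liminf b(t)/t=0$, we can choose $\sigma_k\to\infty$ so that $n_k\ge2$ and (9) is at most $2^{-k}\log2$. Also $\tau_k\ge\sigma_k/2-1\to\infty$. Lemma 5 gives the required example.

**Assume (B).** For every integer $j\ge1$, monotonicity gives
$$2^{-k}b(j2^k)\le2j\int_{j2^k}^{j2^{k+1}}\frac{b(t)}{t^2}\,dt.$$
So we can choose $k_1<k_2<\cdots$ with $\sum_{k\ge k_j}2^{-k}b(j2^k)\le2^{-j}$. For $k_j\le k<k_{j+1}$, put
$$n_k=2^k,\qquad\sigma_k=j2^k.$$
Then (9) is summable in $k$, and $\tau_k/2^k\to\infty$. After discarding finitely many indices, (6) holds.

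Apply (7) with $2^k\le m<2^{k+1}$. It shows that $S_m=\sup_x\|T^mx\|$ is finite for $m\ge n_0$, and that $S_m^{1/m}\to0$. Estimate (1) follows from
$$\|T^mx\|\le S_m^{1-\gamma}\,(e^{cm}\|x\|)^\gamma.$$
For $\|x\|\le1$ and $m<n_0$, it follows from $\|T^mx\|\le e^{cn_0}\|x\|^\gamma$. This completes the first row of Theorems 1 and 2. ∎

## 5. Sufficiency of (C) and (D): normal operators

Normal operators can be norm limits of nilpotent operators [Hr]. We need a quantitative version in which different parts of the spectrum are treated with different precision. The first lemma is a variant of Berg's gradual exchange technique [Be].

Let $S$ be the unilateral shift of countably infinite multiplicity. Let $C_m$ be the cyclic permutation of the coordinates of $\mathbb C^m$.

**Lemma 6.** *The operator $Y_m=S^*\oplus S\oplus C_m$ is within distance $\pi/m$ of an operator $Q$ with $Q^{2m}=0$.*

*Proof.* For an operator $X$ on a space $F$, define $X^{[m]}$ on $F^m$ by
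$$X^{[m]}(f_1,\dots,f_m)=(Xf_m,f_1,\dots,f_{m-1}).$$
Relabel position $i\ge0$ of the $l$-th copy as $im+l-1$. This shows that $S^{[m]}$ is unitarily equivalent to $S$. The relabelling $im+m-l$ does the same for $S^*$. Also $1^{[m]}=C_m$, where $1$ is the identity of $\mathbb C$. So we may identify $Y_m$ with $X^{[m]}$, where $X=S^*\oplus S\oplus1$.

The range of $X$ is closed. Its range, its kernel, and their orthogonal complements are all infinite-dimensional. Hence there is a unitary $W$ mapping $\operatorname{ran}X$ onto $\ker X$, and then $XWX=0$. The spectral theorem gives a unitary $R$ with $R^m=W$ and $\|R-I\|\le\pi/m$.

Put $Q=(R\oplus\dots\oplus R)X^{[m]}$. Then $\|Q-X^{[m]}\|\le\pi/m$. The operator $Q^m$ preserves each copy of $F$, and it acts on the $l$-th copy as $R^lXR^{m-l}$. The square of this operator is $R^lXWXR^{m-l}=0$. ∎

**Lemma 7.** *Let $m_1,\dots,m_J$ be positive integers with $\sum_j1/m_j\ge3$, and put $p_j=m_1+\dots+m_j$. For every $\tau$ there is a brake $(A,G,\tau,2p_J)$ with $A$ normal, $\|A\|=1$, and*
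$$d(t)\le15\max\{1/m_j:\ t\le\tau+2cp_j+1\},$$
*where the maximum of the empty set is $0$.*

*Proof.* Put $s_j=\sum_{i\le j}1/m_i$ and $w_j=\min\{1,s_j,s_J-s_j\}$ for $0\le j\le J$. Then $w_0=w_J=0$ and $|w_j-w_{j-1}|\le1/m_j$. Some $s_j$ lies in $[1,2]$, so some $w_j$ equals $1$.

Let $Z_0,\dots,Z_J$ be copies of $\ell^2(\mathbb Z;\ell^2)$, and let $U$ be the forward bilateral shift on this space. Split $Z_j=Z_j^-\oplus Z_j^+$ into the negative and the nonnegative positions. Then $U$ preserves $Z_j^+$ and acts there as $S$. Its compression to $Z_j^-$ is a copy of $S^*$. Define
$$E=Z_0^-\oplus\bigoplus_{j=1}^{J-1}Z_j\oplus Z_J^+\oplus\bigoplus_{j=1}^J\mathbb C^{m_j},\qquad A=0\oplus\bigoplus_{j=1}^{J-1}w_jU\oplus0\oplus\bigoplus_{j=1}^Jw_jC_{m_j}.$$
The operator $A$ is normal and has norm $1$. It has a fixed vector in any summand $\mathbb C^{m_j}$ with $w_j=1$.

Regroup the summands as
$$E=V_1\oplus\dots\oplus V_J,\qquad V_j=Z_{j-1}^-\oplus Z_j^+\oplus\mathbb C^{m_j}.$$
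Then $AV_j\subset V_j\oplus V_{j-1}$, where $V_0=0$. The compression of $A$ to $V_j$ is
$$B_j=w_{j-1}S^*\oplus w_jS\oplus w_jC_{m_j}.$$
It is within $1/m_j$ of $w_jY_{m_j}$. By Lemma 6 there is an operator $Q_j$ on $V_j$ with $Q_j^{2m_j}=0$ and $\|Q_j-B_j\|\le5/m_j$. Set
$$G(t)=A+\bigoplus_{j=1}^J\chi(t-\tau-2cp_j)\,(Q_j-B_j).$$
The perturbation is block diagonal, so the bound on the cost follows. Also $G$ is constant for $t\le\tau$.

Every $G(t)$ preserves each subspace $F_j=V_1\oplus\dots\oplus V_j$. Put $F_0=0$ and $p_0=0$, and suppose $t_i\le\tau+ci$ for all $i$. The $2m_j$ operators $G(t_i)$ with $2p_{j-1}<i\le2p_j$ all have $j$-th diagonal block $Q_j$. Their product therefore maps $F_j$ into $F_{j-1}$.

In the product (5), these groups act in the order $j=J,J-1,\dots,1$. So the whole product maps $E=F_J$ into $F_0=0$. ∎

The next lemma chooses the integers $m_j$. It is where the square in (C) enters.

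**Lemma 8.** *Assume (C), and fix $\eta\in(0,\frac12]$, $\ell\ge1$ and $\Theta>0$. For every $\tau\ge1$ there are positive integers $m_1,\dots,m_J$, with partial sums $p_j$, such that*
$$\sum_{j=1}^J\frac1{m_j}\ge\Theta,\qquad\frac1{m_j}\le\eta\,a(\tau+\ell p_j+1)\quad(1\le j\le J).$$
*If $a(t)=\kappa t^{-1/2}$ for $t\ge1$, we can also arrange $\tau+\ell p_J+1\le\Lambda\tau$, with $\Lambda$ independent of $\tau$.*

*Proof.* The sequence $f(i)=\eta\,a(\tau+\ell i+1)$ is nonincreasing and at most $\frac12$, and $\sum f(i)^2=\infty$. Starting from $p_0=0$, let $m_j$ be the least integer $m\ge1$ with $m\,f(p_{j-1}+m)\ge1$. It exists, since otherwise $\sum f(i)^2$ would converge. Also $m_j\ge2$.

By minimality, $f(p_j+i)<1/i$ for $j\ge0$ and $1\le i<m_{j+1}$. In particular, for $j\ge1$,
$$f(p_j)\le f(p_j-1)<\frac1{m_j-1}\le\frac2{m_j}.$$
Thus, for $j\ge1$,
$$\sum_{0\le i<m_{j+1}}f(p_j+i)^2\le m_j\cdot\frac4{m_j^2}+\sum_{i\ge m_j}\frac1{i^2}\le\frac6{m_j}.$$
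Adding these estimates gives, for every $J$,
$$\sum_{0<i<p_J}f(i)^2\le2+6\sum_{j<J}\frac1{m_j}.\tag{10}$$
Hence $\sum_j1/m_j=\infty$. Take the first $J$ with $\sum_{j\le J}1/m_j\ge\Theta$.

For this $J$, the right side of (10) is at most $2+6\Theta$. If $a(t)=\kappa t^{-1/2}$ for $t\ge1$, the left side is at least
$$\frac{\eta^2\kappa^2}{\ell}\log\frac{\tau+\ell p_J+1}{\tau+\ell+1}.$$
This gives the last assertion. ∎

**Assume (C).** Apply Lemma 8 with $\eta=1/(135\rho)$, $\ell=2c$ and $\Theta=3$, and then apply Lemma 7. For every $\tau\ge1$ we obtain a brake with $A$ normal, $\|A\|=1$, and
$$d(t)\le\frac{a(\max\{t,\tau\})}{9\rho},\qquad d(t)=0\quad\text{for }t>\sigma .$$
Choose such brakes successively, with
$$\tau_{k+1}\ge\sigma_k,\qquad a(\tau_{k+1})\le\tfrac12a(\tau_k).\tag{11}$$

Given $t$, let $k$ be the first index with $t\le\sigma_k$. The earlier brakes have cost $0$ at $t$, and the $k$-th has cost at most $a(t)/(9\rho)$. The later ones have total cost at most $2a(\tau_{k+1})/(9\rho)\le2a(t)/(9\rho)$. So (6) holds, and Lemma 5 gives the required example.

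**Assume (D).** Replacing $\alpha$ by a smaller modulus, we may suppose that $a(t)=\kappa\max\{t,1\}^{-1/2}$. Take $\Lambda\ge4$ as in Lemma 8, and use $\tau_k=\Lambda^k$ in the construction just given. Then (11) holds, and $n_k\le\sigma_k\le\Lambda^{k+1}$.

For $\Lambda^{k+1}\le m<\Lambda^{k+2}$, estimate (7) gives
$$\sup_x\|T^mx\|\le e^{-\Lambda^k}\le e^{-m/\Lambda^2}.$$
So $T$ is exponentially stable. This completes the second row of Theorem 1 and the proof of Theorem 2. ∎

## 6. Sufficiency of (C) and (D): self-adjoint operators

Here we use a different construction. Let $H=L^2((0,\infty);\ell^2)$, over the reals, and
$$(Lx)(s)=\rho e^{-s}x(s).$$
This operator is self-adjoint, with $r(L)=\rho$. Write $|\cdot|$ for the norm of $\ell^2$, and put
$$\theta(x)=\sup\{s\ge0:\ x=0\text{ a.e. on }(0,s)\}\in[0,\infty].$$
The nonlinearity will increase $\theta$ until the orbit is supported where $L$ contracts.

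### The map

The unit sphere of $\ell^2$ is a retract of the closed unit ball [Kk]. So there is a continuous map $R$ from $\ell^2$ to its unit sphere with $R(v)=v/|v|$ for $|v|\ge1$. Define
$$\Pi(v,r)=(|v|+r)R(v/r)\quad(r>0),\qquad\Pi(v,0)=v.$$
Then $|\Pi(v,r)|=|v|+r$ and $|\Pi(v,r)-v|\le3r$. In particular, $\Pi$ is continuous on $\ell^2\times[0,\infty)$.

Let $h$ range over $2^{-3},2^{-4},\dots$. For $j\ge0$ put $I_{h,j}=[jh,(j+1)h)$, and let $\|y\|_{h,j}$ be the $L^2$ norm of $y$ on this interval. Put $\eta=1/(52\rho)$. For $x\ne0$ and $t=-\log\|x\|$, set
$$\beta=\eta\int_t^{t+1}a(t')\,dt',\qquad g_h=\min\{h,(2\beta-h)_+\}.$$
These numbers depend continuously on $x$, and
$$g:=\sum_hg_h\le4\eta\,a(t)\le1,\qquad g_h=h\ \text{ whenever }h\le\eta\,a(t+1).\tag{12}$$

Put $T(0)=0$. For $x\ne0$, define $Tx$ in three steps.

1. Let $y=Lx$.
2. Let $z(s)=\Pi(y(s),\varphi(s))$, where
$$\varphi=\sum_hg_h\sum_{j\ge0}\|y\|_{h,j}\,h^{-1/2}\mathbf 1_{I_{h,j+1}}.$$
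3. For each $h$, put $r_h=5g_h\|z\|$ and $\Sigma_{h,j}=\sum_{i\le j}\|z\|_{h,i}$. Define a function $\mu_h$ as follows. It is $0$ on the intervals $I_{h,j}$ with $\Sigma_{h,j}\le r_h$. On the first interval with $\Sigma_{h,j}>r_h$, if there is one, it equals $(\Sigma_{h,j}-r_h)/\|z\|_{h,j}$. On all later intervals it equals $1$. Set
$$Tx=\Bigl(\prod_h\mu_h\Bigr)z .$$

Each $\mu_h$ is a nondecreasing function of $s$ with values in $[0,1]$, and $\|(1-\mu_h)z\|\le r_h$.

We have $\|\varphi\|\le g\|y\|$, so $\|z-y\|\le3g\|y\|$ and $\|z\|\le2\|y\|$. Also $\|Tx-z\|\le\sum_hr_h\le10g\|y\|$. Therefore
$$\|Tx-Lx\|\le13g\rho\|x\|\le\alpha(\|x\|)\|x\|.$$
The function $\varphi$ vanishes on $(0,\theta(x))$. Hence
$$\theta(Tx)\ge\theta(x),\qquad\|Tx\|\le2\|Lx\|\le2\rho e^{-\theta(x)}\|x\|.\tag{13}$$

**Continuity.** Continuity at $0$ follows from (13). Away from $0$, the series for $\varphi$ converges in $L^2$ locally uniformly in $x$, so $\varphi$ depends continuously on $x$. So does $z$, by the continuity of $\Pi$, the identity $|z|=|y|+\varphi$, and dominated convergence along subsequences.

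On an interval with $\|z\|_{h,j}>0$, the value of $\mu_h$ is
$$\min\{1,(\Sigma_{h,j}-r_h)_+/\|z\|_{h,j}\},$$
which is continuous in $x$. On the other intervals $z$ vanishes. Since the multipliers are bounded by $1$, every finite product of them, multiplied by $z$, is continuous in $x$. These finite products converge locally uniformly to $Tx$, because $r_h\le5h\|z\|$. Thus $T$ is an $\alpha$-perturbation of $L$.

### The dynamics

**Lemma 9.** *If $g_h=h$ at $4/h$ consecutive points of an orbit, then $\theta$ increases by at least $h$ during the corresponding $4/h$ steps.*

*Proof.* It suffices to show that $2/h$ such steps take $\theta\ge jh$ to $\theta\ge(j+1)h$, and then to apply this twice. Put $I=I_{h,j}$ and $I'=I_{h,j+1}$. For $x$ with $\theta(x)\ge jh$, define
$$u(x)=\|x\|_{h,j},\qquad v(x)=h^{-1/2}\int_{I'}|x(s)|\,ds,\qquad q(x)=\frac{v(x)}{u(x)}.$$
Both $u(x)$ and $v(x)$ are at most $\|x\|$. If $u$ vanishes at some point of the orbit, we are done by (13). So suppose that $u$ stays positive, and consider one step $x\mapsto y\mapsto z\mapsto Tx$.

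The first step gives $q(y)\ge e^{-2h}q(x)$.

In the second step, the term of scale $h$ in $\varphi$ gives $v(z)\ge v(y)+hu(y)$. The terms of scale $h'\ge h$ vanish on $I$, since the intervals are dyadic and $y$ vanishes to the left of $I$. A term of scale $h'<h$ has norm at most $h'u(y)$ on $I$. Since $\sum_{h'<h}h'=h$, we get $u(z)\le(1+h)u(y)$. Thus
$$q(z)\ge e^{-3h}(q(x)+h).$$

In the third step, $u(Tx)>0$ forces $\mu_h=1-r_h/u(z)>0$ on $I$ and $\mu_h=1$ on $I'$. Here $r_h/u(z)\ge5h\max\{1,q(z)\}$. The product of the other multipliers is nondecreasing in $s$, so it cannot decrease $q$. Therefore
$$q(Tx)\ge\frac{q(z)}{1-5h\max\{1,q(z)\}},$$
and the denominator is positive.

This has two consequences. First,
$$q(Tx)\ge e^{5h}q(z)\ge q(x)+h.$$
Second, $e^{3h}\le1+4h$ for $h\le\frac18$, so $q(x)\ge1$ implies
$$\frac1{q(Tx)}\le\frac1{q(z)}-5h\le\frac{e^{3h}}{q(x)}-5h\le\frac1{q(x)}-h .$$
After $1/h$ steps we have $q\ge1$. After $1/h$ further steps we have $1/q\le0$, a contradiction. ∎

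**Assume (C).** Given $\tau\ge1$, apply Lemma 8 with the present $\eta$, with $\ell=8c$ and with $\Theta=2c$. Put $n=8p_J$, and choose dyadic numbers $h_j\in(1/(2m_j),1/m_j]$. Note that $h_j\le\eta<\frac18$.

Suppose $m\ge n$ and $\|x_m\|\ge e^{-\tau}$. By (13), $-\log\|x_{m-i}\|\le\tau+ci$ for $1\le i\le n$. By (12) and Lemma 8, we have $g_{h_j}=h_j$ at all the points $x_{m-i}$ with $8p_{j-1}<i\le8p_j$. There are $8m_j>4/h_j$ of these points. Lemma 9 gives
$$\theta(x_m)\ge\sum_jh_j\ge c,$$
and then (13) gives $\|x_{m+1}\|\le\frac23\|x_m\|$.

If instead $\|x_m\|<e^{-\tau}$, then $\|x_{m+1}\|\le e^{c-\tau}$. By induction,
$$\|x_m\|\le\max\Bigl\{e^{c-\tau},\ (2/3)^{m-n}e^{cn}\|x_0\|\Bigr\}\qquad(m\ge n).\tag{14}$$
For $m\le n$ we have $\|x_m\|\le e^{cn}\|x_0\|$. Since $\tau$ is arbitrary, $0$ is globally asymptotically stable.

**Assume (D).** Again take $a(t)=\kappa\max\{t,1\}^{-1/2}$, so that $n\le\Lambda\tau$. Choose $\delta>0$ with $\delta\Lambda(c+\log\frac32)\le\frac12\log\frac32$. For $m\ge1/\delta$, take $\tau=\delta m$ in (14). This gives
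$$\|x_m\|\le\max\bigl\{e^{c-\delta m},\ (2/3)^{m/2}\|x_0\|\bigr\}.$$
So $T$ is exponentially stable. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

**Part 1.** Take $T$ and $\mathcal G$ from the construction under (B) in Section 4. Put $F(x)=T(x)-x$ and $M=3\rho$. The assertions about regularity and about $DF(0)$ follow from Lemma 5. Also $\|F(x)\|\le(M+1)\|x\|$.

Suppose a solution satisfies $\|x(u)\|\ge e^{(M+1)u-\tau_k}$. By Gronwall's inequality, $\|x(u')\|\ge e^{-\tau_k}$ for $0\le u'\le u$. The function $y(u')=e^{u'}x(u')$ solves the linear equation
$$y'=\mathcal G(-\log\|x(u')\|)\,y.$$
By (5), every product of $2^k$ operators $\mathcal G(t)$ with $t\le\tau_k$ vanishes. So the series of iterated integrals for $y$ terminates. This gives an estimate of the type in [RS2, Lemma 1]:
$$\|x(u)\|\le e^{-u}\sum_{j<2^k}\frac{(Mu)^j}{j!}\,\|x(0)\|\le(2M)^{2^k}e^{-u/2}\|x(0)\|.$$

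For large $u$, choose $k$ with $2^k\le u/(4\log(2M))<2^{k+1}$. Since $\tau_k/2^k\to\infty$, we have $\tau_k\ge(M+2)u$ when $u$ is large. Thus there is $u_0$ such that every solution satisfies
$$\|x(u)\|\le\max\{e^{-u},\,e^{-u/4}\|x(0)\|\}\qquad(u\ge u_0).$$
Hence $\|x(u)\|\le Ce^{-u/4}$ for $u\ge0$ and $\|x(0)\|\le1$. A weighted geometric mean with $\|x(u)\|\le e^{(M+1)u}\|x(0)\|$ proves the claim.

**Part 2.** We use the classical example for triangular truncation; compare [Kh]. Let $Z$ be the $n\times n$ matrix with entries $1/(i-j)$ for $i>j$ and $0$ otherwise. Hilbert's inequality states that the matrix with entries $1/(i-j)$ for $i\ne j$ and zero diagonal has norm at most $\pi$. That is, $\|Z-Z^*\|\le\pi$.

The symmetric matrix $Z+Z^*$ has nonnegative entries and row sums at least $\log n$. So its norm $\nu$ is an eigenvalue, and $\nu\ge\log n$. Put $A=(Z+Z^*)/\nu$ and $Q=2Z/\nu$. Then $A$ is self-adjoint, has norm one and has a fixed vector. Also $Q^n=0$ and $\|Q-A\|\le\pi/\log n$.

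Use (8) with $n_k=2^{2^k}$ and $\tau_k=n_k^3$, for $k\ge k_0$ with $k_0$ large. The cost $d_k$ is at most $3\pi/\log n_k$, and it vanishes for $t\ge n_k^4$. Summing a geometric series gives $\sum_kd_k(t)\le1/(3\rho)$ for all $t$, and $\sum_kd_k(t)\le24\pi/\log t$ for $t>1$.

So Lemma 5 applies with $a(t)=\min\{1,72\pi\rho/\log t\}$ for $t>1$ and $a(t)=1$ otherwise. For $n_k\le m<n_{k+1}=n_k^2$, estimate (7) gives $\sup_x\|T^mx\|\le e^{-m^{3/2}}$. Estimate (1) follows as in Section 4. ∎
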